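\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ov}{\overline}
\newcommand{\kom}{\,,\qquad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ha}{{\hat a}}
\newcommand{\hb}{{\hat b}}
\newcommand{\hc}{{\hat c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

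\title{Type IIB scalar potentials with odd axions\\ to all orders in $(p,q)$-string instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Closed expressions for the $F$-term potential of type IIB Calabi-Yau orientifolds are known at string tree level, and for the part of the $\mathrm{SL}(2,\bZ)$ completion that involves only the axio-dilaton. Neither contains the D1-instantons through which the K\"ahler potential depends on the $C_2$-axions. We derive a master formula for arbitrary Hodge numbers, pre-potential and superpotential that includes the $(\alpha')^3$, $1$-loop, D$(-1)$, worldsheet and $(p,q)$-string corrections inherited from the $\cN=2$ theory, without any expansion. The corrected chiral coordinates follow from one generating function, and inverting the K\"ahler metric reduces to inverting a matrix of size $h^{1,1}_-+2$. We obtain the exact breaking of the no-scale identity, the flux potential for odd axions, their spectrum in supersymmetric AdS vacua and their leading potential in the Large Volume Scenario. Finally, we show that the formula extends through flops, across which the chiral coordinates change by the logarithm of a Jacobi theta function.
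\end{abstract}

\noindent\textbf{Keywords:} Moduli stabilisation, Calabi-Yau orientifolds, Axions, D-instantons

\section{Introduction}

Moduli stabilisation in type IIB orientifolds, as in KKLT \cite{KKLT} or the Large Volume Scenario (LVS) \cite{LVS}, balances small corrections against each other. It is therefore useful to know the scalar potential in closed form, so that no term is lost in an expansion. This matters most for the odd moduli $G^a=c^a+Sb^a$, whose potential can arise entirely from sub-leading effects.

Building on \cite{AACQS}, Cicoli, Schachner and Shukla \cite{CSS} derived three master formulae for the $F$-term potential with odd moduli. The first two contain the $(\alpha')^3$ correction of BBHL \cite{BBHL}, and the third adds its $1$-loop and D$(-1)$ completion. They left open the inclusion of worldsheet and D1-instantons and of general complex structure pre-potentials. Worldsheet instantons enter the tree level K\"ahler data of \cite{GL2,BG} and are used in explicit vacua \cite{DKMMR,MMNS}. Most recently, the full tree level inverse metric, including worldsheet instantons and the mixing with the axio-dilaton, was computed for models without odd moduli in \cite[App.~A]{CMMMNS}. For D1-instantons, the modular sum of \cite{RRSTV} has been used to propose \cite{Grimm} or estimate \cite{NRW} corrections to the orientifold K\"ahler potential, see also \cite{MSW}. To our knowledge, the resulting inverse metric and scalar potential have not been computed.

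In this paper we compute them. Our main result is
\begin{equation}\label{eq:intro}
V=\ee^{\cK}\Big[\tfrac12\,\ee^{-\bK}(\Im\cF)^{-1\,\Lambda\Sigma}\,\mathsf w_\Lambda\ov{\mathsf w}_\Sigma-4\cY\,\cP_{\alpha\beta}\,W_{T_\alpha}\ov W_{\ov T_\beta}+2\cY\,Z^\dagger\bM^{-1}Z\Big]\,.
\end{equation}
Here $\mathsf w$ and $Z$ are linear in the superpotential and its first derivatives. The corrected volume $\cY$, the matrix $\cP_{\alpha\beta}$ and the matrix $\bM$, which has size $h^{1,1}_-+2$, are explicit sums over Gopakumar-Vafa invariants and $(p,q)$-string charges. Without odd moduli only a $2\times2$ matrix has to be inverted in this sector, however large $h^{1,1}_+$ is. Keeping only the degree zero terms gives the potentials of \cite{CSS}. Keeping only the terms without D1 charge gives the tree level theory used in \cite{CMMMNS}.

We then apply \eqref{eq:intro} to several superpotentials. For 3-form fluxes we find the exact periodic potential for $b^a$ and $c^a$. For supersymmetric AdS vacua we find the exact odd spectrum. It shows that the tachyons of \cite{Conlon} survive the lifting of the $C_2$-axions unless the D1 corrections are of order one. In LVS, the largest D1 terms of the flux potential cancel against the corrections to the chiral coordinates and their derivatives.

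Throughout, ``exact'' refers to a definite effective theory, namely the orientifold truncation of the $\cN=2$ theory with the hypermultiplet metric of \cite{RRSTV}. D3-instantons enter through the superpotential only. As in \cite{CSS}, we do not compute genuinely $\cN=1$ corrections from branes, O-planes or warping \cite{BHK,MPS}, and these can be larger than the instanton effects. However, \eqref{eq:intro} remains valid for any further correction that preserves the $C_4$ shift symmetries and the product structure of moduli space.

Sect.~\ref{sec:prelim} fixes conventions and states the $\cN=2$ input. We derive the chiral coordinates in Sect.~\ref{sec:coords} and the master formula in Sect.~\ref{sec:master}. Sects.~\ref{sec:flux} and \ref{sec:WT} treat flux and non-perturbative superpotentials, Sect.~\ref{sec:flop} treats shrinking curves, and Sect.~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

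We consider an O3/O7 orientifold of a Calabi-Yau threefold $X_3$ in the conventions of \cite{CSS}. Even and odd $(1,1)$-forms carry indices $\alpha$ and $a$, and $\ha=(\alpha,a)$ runs over both. The non-vanishing intersection numbers $k_{\ha\hb\hc}$ are $k_{\alpha\beta\gamma}$ and $\hat k_{\alpha ab}$. With Einstein frame 2-cycle volumes $t^\ha$, we write
\begin{equation}
S=c_0+is\kom G^\ha=c^\ha+Sb^\ha\kom \cV=\tfrac16k_{\ha\hb\hc}t^\ha t^\hb t^\hc\kom \hat k_0=k_{\ha\hb\hc}t^\ha b^\hb b^\hc\,,
\end{equation}
together with $k_\alpha=2\,\p\cV/\p t^\alpha$ and $\hat k_\alpha=\p\hat k_0/\p t^\alpha$. The projection sets $t^a=0$ and freezes $b^\alpha,c^\alpha\in\{0,\frac12\}$. Derivatives with respect to $t^a$ are taken before setting $t^a=0$.

The chiral fields are $U^i$, $S$, $G^a$ and $T_\alpha=\tilde\rho_\alpha-i\sigma_\alpha$, where classically $\sigma_\alpha=\frac12(k_\alpha-s\hat k_\alpha)$ \cite{GL1}. With $A,B\in\{S,G^a,T_\alpha\}$ the potential is
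\begin{equation}\label{eq:VF}
V=V_{\rm cs}+\ee^{\cK}\big(K^{A\ov B}D_AW\,\ov{D_BW}-3|W|^2\big)\kom V_{\rm cs}=\ee^{\cK}\,\bK^{i\bar\jmath}D_iW\,\ov{D_jW}\,,
\end{equation}
where $\cK=\bK+K$ and
\begin{equation}\label{eq:K}
\bK=-\ln\big[i(\ov{\mathcal X}{}^\Lambda\cF_\Lambda-\mathcal X^\Lambda\ov\cF_\Lambda)\big]\kom K=-\ln(2s)-2\ln\cY\,.
\end{equation}
The pre-potential $\cF(\mathcal X)$, with $\mathcal X^\Lambda=\mathcal X^0(1,U^i)$, is arbitrary.

\subsection*{Instanton sums}

Let $N_q$ be the genus zero Gopakumar-Vafa invariant of an effective class $q_\ha$, and set $N_0=-\chi(X_3)/2$. For $(m,n)\in\bZ^2\setminus\{0\}$ we define
\begin{equation}
\lambda=\frac{mS+n}{\sqrt s}\kom\ell=|\lambda|\kom z=2\pi\ell\,q\cdot t\kom\theta=2\pi\,q\cdot(nb-mc)\,,
\end{equation}
and for any function $f$ of these quantities
\begin{equation}\label{eq:av}
\av f=\frac1{4(2\pi)^3}\sum_{q\geq0}N_q\sum_{(m,n)\neq0}\frac{\ee^{-z+i\theta}}{\ell^3}\,f\,.
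\end{equation}
The terms with $m=0$ constitute string tree level. Those with $q=0$ give $\av1_{q=0}=\zeta f_0/4$, where $\zeta=-\chi(X_3)/(2(2\pi)^3)$ and $f_k=\sum\ell^{-3}(\bar\lambda/\lambda)^k$ are the modular functions of \cite{CSS}.

We work where $\sum_q|N_q|\,\ee^{-2\pi\ell_{\min}q\cdot t}$ converges on an open set, with $\ell_{\min}$ the smallest value of $\ell$. For $S$ in the fundamental domain $\ell_{\min}=s^{-1/2}$, so this is just absolute convergence of the worldsheet instanton series. The sums \eqref{eq:av} can then be differentiated term by term.

\subsection*{Input from the $\cN=2$ theory}

Without D3-, D5- and NS5-instantons, the hyperk\"ahler cone over the hypermultiplet moduli space is parametrised by vectors $\vec r^{\,I}=(v^I,x^I)\in\mathbb C\times\mathbb R$, $I=(0,1,\ha)$, and one axion for each $I$. We use two known results.
\begin{enumerate}
\item[(i)] Locally there is a real function $\cL(\vec r^{\,I})$ with \cite{HKLR,dWRV,dWS}
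\begin{equation}\label{eq:laplace}
\cL_{x^Ix^J}+4\,\cL_{v^I\bar v^J}=0\,.
\end{equation}
The holomorphic coordinates are $v^I$ and $w_I$, where $\Im w_I=-\cL_{x^I}$, and the holomorphic 2-form is proportional to $dw_I\wedge dv^I$. The K\"ahler potential $\cH=x^I\cL_{x^I}-\cL$ is invariant under simultaneous rotations of the $\vec r^{\,I}$.
\item[(ii)] Set $\cA=|\vec r^{\,0}\times\vec r^{\,1}|$ and define the physical fields by
\begin{equation}\label{eq:fields}
S=\frac{\vec r^{\,0}\cdot\vec r^{\,1}+i\cA}{|\vec r^{\,0}|^2}\kom\vec r^{\,\ha}=c^\ha\,\vec r^{\,0}+b^\ha\,\vec r^{\,1}+t^\ha\,\frac{\vec r^{\,0}\times\vec r^{\,1}}{\sqrt\cA}\,.
\end{equation}
Then \cite{RRSTV}, in the normalisation of \cite{AS} and with the opposite sign convention for $c^\ha$,
\begin{equation}\label{eq:Y}
\cH=2\sqrt\cA\,\cY\kom\cY=\cV+\av{1+z}\,.
\end{equation}
\end{enumerate}

\section{Chiral coordinates, odd moduli and $(p,q)$-string instantons}\label{sec:coords}

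The function $\cY$ alone does not define an $\cN=1$ theory, because we must also know the holomorphic coordinates on which it depends. The $G$-dependent correction proposed in \cite{Grimm} and quoted in \cite{CSS} involves only classes with $q_\alpha=0$, which leave $T_\alpha$ unchanged. Since the K\"ahler class is even, there are no such effective classes in the interior of the K\"ahler cone. The dependence on $G^a$ comes instead from pairs of classes $(q_\alpha,\pm q_a)$ with $q_\alpha\neq0$, and these correct $T_\alpha$. Corrected Darboux coordinates for the $\cN=2$ theory were found by twistor methods in \cite{AS}. Here we give a direct derivation adapted to the orientifold.

\subsection{A generating function and useful identities}

We introduce
\begin{equation}\label{eq:P}
\cP=\cV-\frac s2\,\hat k_0-2\av1\kom\text{so that}\qquad2\cY=t\cdot\p_t\cP-\cP\,.
\end{equation}
Subscripts on $\cP$ denote derivatives with respect to $t$. We also need the operators
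\begin{equation}
\cD_0=2is\,\p_S\big|_{t,b,c}\kom\cD_\ha=\sqrt s\,\p_{G^\ha}\big|_{t,S}\kom\Delta=(\ov\cD_0-1)\cD_0\,.
\end{equation}
In terms of the polynomial $p=3+3z+z^2$, the rules of App.~\ref{app} give
\begin{align}
\mu&\equiv t\cdot\p_t\cY-\cY=2\cY-\av p\,,&\nu&\equiv2\cD_0\cY=\av{p\,\bar\lambda/\lambda}\,,\nonumber\\
\nu_\ha&\equiv-2\cD_\ha\cY=-2\pi\av{(1+z)\,q_\ha\bar\lambda}\,,&\cP_{\ha\hb}&=k_{\ha\hb\hc}t^\hc-8\pi^2\av{\ell^2q_\ha q_\hb}\,,\label{eq:munu}
\end{align}
as well as the three identities
\begin{equation}\label{eq:ids}
2\cY+2\Delta\cP=\mu\kom-2\sqrt s\,\ov\cD_0\,\p_{G^\ha}\cP=\bar\nu_\ha\kom2\,\cD_\ha\ov\cD_\hb\cP=-\tfrac12\cP_{\ha\hb}\,.
\end{equation}

\subsection{The complex Hessian on the cone}\label{sec:hess}

For the moment let $\cP(t,S,G)$ be any real function, with $\cY$, $\mu$, $\nu$ and $\nu_\ha$ defined by the same derivatives as above. On the slice $x^0=x^1=0$, Eq.~\eqref{eq:fields} becomes
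\begin{equation}
v^I=v\,(1,S,G^\ha)\kom x^\ha=\sqrt\cA\,t^\ha\kom\cA=\Im(\bar v^0v^1)=|v|^2s\,.
\end{equation}
We define there
\begin{equation}
L=\sqrt\cA\,\cP\kom H=x^\ha L_{x^\ha}-L=2\sqrt\cA\,\cY\,,
\end{equation}
and the frame of $(1,0)$-vectors
\begin{equation}
e_+=v^I\p_{v^I}\kom e_-=\bar v^I\p_{v^I}\kom e_\ha=\sqrt\cA\,\p_{v^\ha}\,.
\end{equation}
One has $e_+\cA=\cA$ and $e_-\cA=e_\ha\cA=0$. On functions of $(t,S,G)$ the three vectors act as $-\frac12t\cdot\p_t$, $-(\bar v/v)\cD_0$ and $(|v|/v)\cD_\ha$. At $v=1$ we define the Hermitian matrix
\begin{equation}\label{eq:Mdef}
\bM_{\mathsf{mn}}=\frac2{\sqrt s}\,L_{v^I\bar v^J}\,e^I_{\mathsf m}\,\bar e^J_{\mathsf n}\kom\mathsf m,\mathsf n\in\{+,-,\ha\}\,.
\end{equation}

Since $\bar e_+L=e_+L=-H/2$, its first column is $\bM_{\mathsf m+}=-e_{\mathsf m}(H)/\sqrt s$. For the second column we use $\bar v^Iv^JL_{v^I\bar v^J}=\bar e_-e_-L-e_+L$, with $e_-L=-(\bar v/v)\sqrt\cA\,\cD_0\cP$, and $L_{v^\ha}=\sqrt\cA\,v^{-1}\p_{G^\ha}\cP$. The result is
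\begin{align}
\bM_{++}&=\mu\,,&\bM_{-+}&=\nu\,,&\bM_{\ha+}&=\nu_\ha\,,\nonumber\\
\bM_{--}&=2\cY+2\Delta\cP\,,&\bM_{\ha-}&=-2\sqrt s\,\ov\cD_0\p_{G^\ha}\cP\,,&\bM_{\ha\hb}&=2\cD_\ha\ov\cD_\hb\cP\,.\label{eq:Mgen}
\end{align}
For the function \eqref{eq:P}, the identities \eqref{eq:ids} turn this into
\begin{equation}\label{eq:M}
\bM=\begin{pmatrix}\mu&\bar\nu&\bar\nu_\hb\\ \nu&\mu&\nu_\hb\\ \nu_\ha&\bar\nu_\ha&-\frac12\cP_{\ha\hb}\end{pmatrix}.
\end{equation}

\subsection{Exact chiral coordinates}

We now show that, on the slice, the function $L$ built from \eqref{eq:P} agrees with the $\cN=2$ function $\cL$ up to a holomorphic change of coordinates.

Let $\Phi_{IJ}=\cL_{x^Ix^J}$. Eq.~\eqref{eq:laplace} implies $\vec\nabla_I\cdot\vec\nabla_J\cL=0$, and hence $\vec\nabla_I\cdot\vec\nabla_J\cH=2\Phi_{IJ}$. In particular, $\Phi_{IJ}$ is rotation invariant. The definition of $\cH$ gives $\cH_{x^I}=\Phi_{IJ}x^J$, and rotating this relation gives
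\begin{equation}\label{eq:grad}
\vec\nabla_I\cH=\Phi_{IJ}\,\vec r^{\,J}\qquad\Longrightarrow\qquad2\,\p_{v^I}\cH=\Phi_{IJ}\,\bar v^J\,.
\end{equation}
At fixed $\vec r^{\,0}$ and $\vec r^{\,1}$, the gradients of $z$ and $\theta$ with respect to $\vec r^{\,\ha}$ are orthogonal. Both are unit vectors multiplied by $2\pi\ell q_\ha/\sqrt\cA$. Using $(\p_z^2-1)[(1+z)\ee^{-z}]=-2\ee^{-z}$ in \eqref{eq:Y}, we obtain
\begin{equation}\label{eq:Phiab}
\Phi_{\ha\hb}=\cP_{\ha\hb}/\sqrt\cA=L_{x^\ha x^\hb}\,.
\end{equation}
On the slice, $\cL-L$ is therefore affine in $x^\ha$. Its constant term vanishes because $\cH=H$, so that $\cL-L=x^\ha h_\ha(v,\bar v)$.

Next, we compute the matrix \eqref{eq:Mdef} with $\cL$ in place of $L$, using $\cL_{v^I\bar v^J}=-\Phi_{IJ}/4$. By \eqref{eq:grad} its first column is again $-e_{\mathsf m}(H)/\sqrt s$. Since $\Phi$ is real and symmetric and $\bar e^I_+=e^I_-$, we have $\bM_{--}=\bM_{++}$ and $\bM_{\ha-}=\ov{\bM_{\ha+}}$. The remaining block is $-\frac12\cP_{\ha\hb}$ by \eqref{eq:Phiab}. This is the matrix \eqref{eq:M}. Both complex Hessians scale in the same way with $v$, so they agree everywhere on the slice. Hence $\p\bar\p h_\ha=0$, and locally $h_\ha=\Im g_\ha(v)$ with $g_\ha$ holomorphic.

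The holomorphic coordinate $T_\alpha=w_\alpha+g_\alpha(v)$ thus obeys $-\Im T_\alpha=L_{x^\alpha}=\cP_\alpha$. This is invariant under the $\mathbb C^*$ action on $v$. A holomorphic function with constant imaginary part on an orbit is constant there, so $T_\alpha$ is invariant as well.

It remains to impose the projection, under which the $\cN=1$ metric is the induced one \cite{ADF}. On the cone, the orientifold acts as a holomorphic isometry. It reverses $x^0$, $x^1$, $x^a$, their axions, and $v^\alpha-c^\alpha v^0-b^\alpha v^1$, and so it reverses $dw_I\wedge dv^I$. Its fixed locus is therefore a complex Lagrangian cone inside the slice, with coordinates $(v,S,G^a,T_\alpha)$. The quotient of this cone by $\mathbb C^*$ is a complex submanifold of twistor space on which the contact form vanishes. It is horizontal, so it projects isometrically to the hypermultiplet moduli space. Its K\"ahler potential is the restriction of the twistor potential, which is proportional to $\ln(\cH/|v|)$ \cite{dWRV}. Fixing the constant from the classical limit gives \eqref{eq:K}, with
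\begin{equation}\label{eq:T}
\boxed{\ \cY=\cV+\av{1+z}\kom\sigma_\alpha=\cP_\alpha=\frac12k_\alpha-\frac s2\hat k_\alpha+4\pi\av{\ell\,q_\alpha}\,.\ }
\end{equation}
The instanton term in $\sigma_\alpha$ is modular invariant, so $T_\alpha$ keeps its classical transformation law under the modular transformations that preserve $(b^\alpha,c^\alpha)$.

\section{The instanton-corrected $F$-term scalar potential}\label{sec:master}

From now on we stay on the orientifold locus. The vectors $e_\pm$ and $e_a$ are tangent to it, and $\bM$ denotes the submatrix with indices $\{+,-,a\}$.

\subsection{A master formula for arbitrary Hodge numbers}

The derivation combines the superconformal form of the potential \cite{KKLV} with the Legendre transformation to linear multiplets \cite{GL1}. We assume that $\cY>0$ and that $\cP_{\alpha\beta}$ and the K\"ahler metric are invertible.

Consider any K\"ahler potential $K$ and a function $H\propto|v|^{2\gamma}\ee^{-\gamma K}$ on the cone over its moduli space. With $\cW=vW$ and $\omega=\p\ln H=\gamma(dv/v-\p K)$, we have
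\begin{equation}\label{eq:cone}
\p\bar\p H=H\big(\omega\,\bar\omega-\gamma K_{A\ov B}\,d\phi^Ad\bar\phi^B\big)\kom d\cW=v\big(\gamma^{-1}W\omega+D_AW\,d\phi^A\big)\,.
\end{equation}
Writing $\|\cdot\|^2$ for the indefinite norm defined by $\p\bar\p H$, it follows at $v=1$ that
\begin{equation}\label{eq:lemma}
K^{A\ov B}D_AW\,\ov{D_BW}=\gamma^{-1}|W|^2-\gamma H\,\|d\cW\|^2\,.
\end{equation}

\subsubsection*{Complex structure moduli}

Here $v=\mathcal X^0$, $\gamma=1$ and $H=-2\Im\cF_{\Lambda\Sigma}\mathcal X^\Lambda\ov{\mathcal X}{}^\Sigma$, whose complex Hessian is $-2\Im\cF_{\Lambda\Sigma}$. This gives the familiar identity of special geometry
\begin{equation}\label{eq:cs}
\ee^{-\cK}V_{\rm cs}=|W|^2+\tfrac12\,\ee^{-\bK}(\Im\cF)^{-1\,\Lambda\Sigma}\,\mathsf w_\Lambda\ov{\mathsf w}_\Sigma\kom\mathsf w_\Lambda=(W-U^iW_{U^i},\,W_{U^i})\,.
\end{equation}

\subsubsection*{K\"ahler moduli, odd moduli and axio-dilaton}

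Here $\gamma=\frac12$ and $H=x^\alpha\sigma_\alpha-L=2|v|\sqrt s\,\cY$, where $\sigma_\alpha=L_{x^\alpha}=\frac i2(T_\alpha-\ov T_\alpha)$ and $I\in\{0,1,a\}$. The Legendre property gives
\begin{equation}
\p H=\tfrac i2x^\alpha dT_\alpha-L_{v^I}dv^I\kom L_{x^\alpha x^\beta}\,\p x^\beta=E_\alpha\equiv\tfrac i2dT_\alpha-L_{x^\alpha v^I}dv^I\,.
\end{equation}
Differentiating once more, and using $L_{x^\alpha x^\beta}=\cP_{\alpha\beta}/\sqrt s$ at $v=1$, we find
\begin{equation}\label{eq:block}
\p\bar\p H=\sqrt s\,(\cP^{-1})^{\alpha\beta}E_\alpha\ov E_\beta-L_{v^I\bar v^J}\,dv^Id\bar v^J\,.
\end{equation}
The metric on the cone is thus block diagonal, and its second block is $-\frac12\sqrt s\,\bM$ in the frame $e_{\mathsf m}$. Substituting $dT_\alpha=-2i(E_\alpha+L_{x^\alpha v^I}dv^I)$, the coefficient of $E_\alpha$ in $d\cW$ is $-2iW_{T_\alpha}$. The remaining components are $Z_{\mathsf m}=e_{\mathsf m}(\cW)|_T-2iW_{T_\alpha}e_{\mathsf m}(\sigma_\alpha)$, that is,
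\begin{align}
Z_+&=W+i\,\cP_{\alpha\beta}t^\beta\,W_{T_\alpha}\,,\nonumber\\
Z_-&=W-2is\,(W_S+b^aW_{G^a})+2i\,(\cD_0\sigma_\alpha)\,W_{T_\alpha}\,,\label{eq:Z}\\
Z_a&=\sqrt s\,W_{G^a}-2i\,(\cD_a\sigma_\alpha)\,W_{T_\alpha}\,.\nonumber
\end{align}
The coefficients follow from \eqref{eq:T}:
\begin{align}
\cP_{\alpha\beta}t^\beta&=k_\alpha-4\pi\av{z\ell\,q_\alpha}\,,\nonumber\\
\cD_0\sigma_\alpha&=-\tfrac s2\hat k_\alpha+2\pi\av{(2+z)\,\ell\,q_\alpha\bar\lambda/\lambda}\,,\\
\cD_a\sigma_\alpha&=\tfrac i2\sqrt s\,\hat k_{\alpha ab}b^b+4\pi^2\av{\ell\,q_\alpha q_a\bar\lambda}\,.\nonumber
\end{align}
Therefore $\sqrt s\,\|d\cW\|^2=4\cP_{\alpha\beta}W_{T_\alpha}\ov W_{\ov T_\beta}-2Z^\dagger\bM^{-1}Z$, and \eqref{eq:lemma} becomes
\begin{equation}\label{eq:DW}
K^{A\ov B}D_AW\,\ov{D_BW}=2|W|^2-4\cY\,\cP_{\alpha\beta}W_{T_\alpha}\ov W_{\ov T_\beta}+2\cY\,Z^\dagger\bM^{-1}Z\,.
\end{equation}
When \eqref{eq:cs} and \eqref{eq:DW} are inserted in \eqref{eq:VF}, the terms $|W|^2$ cancel. We are left with the master formula
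\begin{equation}\label{eq:master}
\boxed{\ V=\ee^{\cK}\Big[\tfrac12\,\ee^{-\bK}(\Im\cF)^{-1\,\Lambda\Sigma}\,\mathsf w_\Lambda\ov{\mathsf w}_\Sigma-4\cY\,\cP_{\alpha\beta}\,W_{T_\alpha}\ov W_{\ov T_\beta}+2\cY\,Z^\dagger\bM^{-1}Z\Big]\,.\ }
\end{equation}
It is an explicit function of $(U^i,S,G^a,t^\alpha,\tilde\rho_\alpha)$, so the relation between $\sigma_\alpha$ and $t^\alpha$ never has to be inverted.

If $\cP_{ab}$ has an inverse $\cP^{ab}$, the Schur complement of the odd block of \eqref{eq:M} gives
\begin{equation}\label{eq:schur}
Z^\dagger\bM^{-1}Z=\frac{\hat\mu\,(|\hat Z_+|^2+|\hat Z_-|^2)-2\Re(\hat\nu\,\hat Z_+\ov{\hat Z_-})}{\hat\mu^2-|\hat\nu|^2}-2\cP^{ab}\,\ov Z_aZ_b\,,
\end{equation}
where
\begin{align}
\hat\mu&=\mu+2\cP^{ab}\nu_a\bar\nu_b\,,&\hat\nu&=\nu+2\cP^{ab}\nu_a\nu_b\,,\nonumber\\
\hat Z_+&=Z_++2\cP^{ab}\bar\nu_aZ_b\,,&\hat Z_-&=Z_-+2\cP^{ab}\nu_aZ_b\,.
\end{align}
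For $h^{1,1}_-=0$ the hats and the last term of \eqref{eq:schur} are absent.

Two comments are in order. First, comparing \eqref{eq:cone} with \eqref{eq:block} shows that $K_{A\ov B}$ is positive definite if and only if $\cP_{\alpha\beta}\oplus(-\bM)$ is non-degenerate with exactly one positive eigenvalue.

Second, the derivation did not use the form of $\cP$. Given any $K$ that depends on $T_\alpha$ only through $\sigma_\alpha$, define $\cY$ by \eqref{eq:K} and suppose that its Hessian in $\sigma$ is invertible. Then $t^\alpha=2\,\p\cY/\p\sigma_\alpha$ and $\cP=t^\alpha\sigma_\alpha-2\cY$ bring it to the form above, and \eqref{eq:master} holds with $\bM$ given by \eqref{eq:Mgen}. Moreover, the identities \eqref{eq:ids} hold for each pair $\pm(m,n)$ separately. The simpler form \eqref{eq:M} therefore survives if the sums are restricted to orbits of a subgroup of $\mathrm{SL}(2,\bZ)$, as suggested in \cite{Grimm}.

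\subsection{Inverse K\"ahler metric and no-scale breaking}

Write \eqref{eq:Z} as $Z=W\one+\mathsf E^AW_A$, with $\one=(1,1,0)^{\rm T}$. Comparing coefficients in \eqref{eq:DW} gives
\begin{equation}\label{eq:inv}
K^{A\ov B}=2\cY\,(\mathsf E^B)^\dagger\bM^{-1}\mathsf E^A-4\cY\,\cP_{\alpha\beta}\,\delta^A_{T_\alpha}\delta^B_{T_\beta}\kom K_AK^{A\ov B}=2\cY\,(\mathsf E^B)^\dagger\bM^{-1}\one\,,
\end{equation}
and $K_AK^{A\ov B}K_{\ov B}=2+2\cY\,\one^\dagger\bM^{-1}\one$. The breaking of the no-scale structure is measured by the vector $\delta=\bM\one-2\cY\one=(\bar\delta_0,\delta_0,\delta_a)^{\rm T}$. From \eqref{eq:munu},
\begin{equation}
\delta_0=-\av{p\,(\lambda-\bar\lambda)/\lambda}\kom\delta_a=2\pi\av{(1+z)\,q_a(\lambda-\bar\lambda)}\,.
\end{equation}
Using $2\cY\,\bM^{-1}\one=\one-\bM^{-1}\delta$ twice, together with $\lambda-\bar\lambda=2im\sqrt s$, we obtain
\begin{equation}\label{eq:noscale}
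\boxed{\ K_AK^{A\ov B}K_{\ov B}=4+\frac{2s}{\cY}\av{\frac{m^2\,p}{\ell^2}}+\frac{\delta^\dagger\bM^{-1}\delta}{2\cY}\,.\ }
\end{equation}
Only terms with $m\neq0$ contribute to $\delta$, so the right hand side equals $4$ at string tree level.

\subsection{Known limits}

\paragraph{String tree level.}
Keeping only $m=0$, we have
\begin{equation}
\sigma_\alpha=\frac12k_\alpha-\frac s2\hat k_\alpha+\frac s{(2\pi)^2}\sum_{q>0}N_q\,q_\alpha\Re\mathrm{Li}_2\big(\ee^{2\pi i\,q\cdot(b+it/\sqrt s)}\big)\,.
\end{equation}
For $h^{1,1}_-=0$ these are the coordinates of \cite{DKMMR,CMMMNS}, up to a holomorphic shift linear in $S$. Since $\delta=0$ and $(t\cdot\p_t+2\cD_0)\sigma_\alpha=2\sigma_\alpha$, Eq.~\eqref{eq:inv} gives $K_AK^{A\ov B}=B-\ov B$. The first master formula of \cite{CSS} thus holds with all worldsheet instantons once $T_\alpha$ is corrected, as expected from homogeneity \cite{GL2}.

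\paragraph{Degree zero.}
Keeping only $q=0$, we have $\mu=2\cV-\zeta f_0/4$, $\nu=3\zeta f_1/4$ and $\nu_a=0$. Then
\begin{equation}
K^{S\ov S}=\frac{8s^2\,(8\cV-\zeta f_0)(4\cV+\zeta f_0)}{(8\cV-\zeta f_0)^2-9\zeta^2|f_1|^2}\,,
\end{equation}
which is the function $\gamma_1$ of \cite{CSS}. Dropping the D$(-1)$-instantons amounts to $f_0=a_T+a_L$ and $f_1=a_T-a_L/3$, where $a_T=2\zeta(3)s^{3/2}$ and $a_L=2\pi^2/(3\sqrt s)$. In this case
\begin{equation}
K_AK^{A\ov B}K_{\ov B}-3=\frac{4\cY}{\mu+\nu}-1=\frac{4\cV+\zeta(a_T+3a_L)}{4\cV+\zeta(a_T-a_L)}\,,
\end{equation}
in agreement with the $1$-loop form of their third master formula.

\section{The scalar potential for $W=W(U^i,S)$}\label{sec:flux}

For the flux superpotential $W=w_F(U)+Sw_H(U)$ we have $Z=(W,\widetilde W,0)^{\rm T}$, with $\widetilde W=w_F+\ov Sw_H$. The exact flux potential is
\begin{equation}\label{eq:Vflux}
V=V_{\rm cs}+\ee^{\cK}\left[2\cY\,\frac{\hat\mu\,(|W|^2+|\widetilde W|^2)-2\Re(\hat\nu\,W\ov{\widetilde W})}{\hat\mu^2-|\hat\nu|^2}-|W|^2\right].
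\end{equation}
At degree zero this is independent of $b^a$ and $c^a$, as found in \cite{CSS}. In general it depends on both, with unit period, through $\cY$, $\hat\mu$ and $\hat\nu$.

The classical minimum has $D_iW=\widetilde W=0$ and $W=W_0$. The shifts of $U^i$ and $S$ affect the energy only at second order in the corrections. To first order in $(2\cY-\hat\mu)/\cV$ and $\hat\nu/\cV$, we therefore find
\begin{equation}\label{eq:Vflux1}
V\simeq\ee^{\cK}\,\frac{|W_0|^2}{2\cV}\Big(\av p-2\cP^{ab}\nu_a\bar\nu_b\Big)\,.
\end{equation}
The BBHL term is $\av p=\frac32\hat\xi$, with $\hat\xi=\zeta\,\zeta(3)s^{3/2}$, which gives the usual $3\hat\xi/(4\cV)$.

The $C_2$-axions appear in the terms with $q\neq0$ and $m\neq0$, which we label D1. Set $y=q\cdot t$ and $R_k^2=(q\cdot b+k)^2+y^2/s$. Poisson resummation (App.~\ref{app}) gives
\begin{align}
\av p_{\rm D1}=\frac{\sqrt s}{4\pi^2}\sum_{q>0}N_q\sum_{m\geq1}\sum_{k\in\bZ}&\left[\frac{3R_k}m\,K_1(2\pi msR_k)+2\pi y^2K_0(2\pi msR_k)\right]\nonumber\\
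&\times\cos\big[2\pi m\,(q\cdot c+c_0\,q\cdot b+kc_0)\big]\,.\label{eq:bessel}
\end{align}
Both the exponent and the prefactor are thus fixed by the invariants $N_q$. If $q\cdot b$ is half-integral then $R_k\geq\frac12$, so the D1 terms of this class are suppressed by at least $\ee^{-\pi s}$ however small the curve is. If $q\cdot b$ is integral, they are unsuppressed once $\sqrt s\,y\lesssim1$.

\section{The scalar potential for $W=W(U^i,S,T_\alpha)$}\label{sec:WT}

\subsection{Odd axion masses in supersymmetric vacua}

The involution preserves $N_q$, so $\cP$ is even in $G^a$. For a superpotential independent of $G^a$, the $F$-terms of the odd moduli therefore vanish at $G^a=0$. Consider a supersymmetric AdS vacuum at this point, with $m_{3/2}^2=\ee^{\cK}|W|^2\neq0$.

The Legendre property gives $K_{G^a}=\p_{G^a}\cP/\cY$. At $G^a=0$, the $t^\alpha$ are stationary in $G^a$ at fixed $T_\alpha$. The second derivatives of $K$ are thus those of $\cP$ divided by $\cY$, and App.~\ref{app} gives
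\begin{equation}
K_{G^a\ov G^b}=\frac{g_{ab}}{4s\cY}\kom K_{G^aG^b}=-\frac{g_{ab}-\Xi_{ab}}{4s\cY}\,,
\end{equation}
where
\begin{equation}
g_{ab}=-\cP_{ab}\kom\Xi_{ab}=16\pi^2i\av{m\,(m\ov S+n)\,q_aq_b}\,.
\end{equation}
Only D1 terms contribute to $\Xi$.

Let $\omega_j$ be the singular values of the complex symmetric matrix $1-g^{-1/2}\,\Xi\,g^{-1/2}$. By Takagi's factorisation there are coordinates in which the quadratic part of $K$ is $\sum_j(|\phi_j|^2+\omega_j\Re\phi_j^2)$. Parity forbids mixing with the even fields, whose $F$-terms are of order $\phi^2$. To quadratic order, we then have
\begin{equation}
\frac V{m_{3/2}^2}=-3+\sum_j\Big(|\bar\phi_j+\omega_j\phi_j|^2-3|\phi_j|^2-3\omega_j\Re\phi_j^2\Big)\,.
\end{equation}
The exact odd spectrum is
\begin{equation}\label{eq:masses}
m_{j,1}^2=(\omega_j-1)(\omega_j+2)\,m_{3/2}^2\kom m_{j,2}^2=(\omega_j+1)(\omega_j-2)\,m_{3/2}^2\,.
\end{equation}
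Without D1 terms $\omega_j=1$. We then recover the massless $c^a$ and their partners with $m^2=-2m_{3/2}^2$ \cite{Conlon,CSS}, even with all worldsheet instantons included. For $h^{1,1}_-=1$ and small $\Xi/g$, the light state has
\begin{equation}
m_c^2\simeq-3\,\frac{\Re\Xi}g\,m_{3/2}^2=-48\pi^2s\,\frac{\av{m^2q_a^2}}g\,m_{3/2}^2\,.
\end{equation}

It was expected in \cite{CSS} that non-perturbative corrections to $K$ generically evade the tachyonic no-go result. Eq.~\eqref{eq:masses} shows that this requires $\omega_j\geq2$, whereas $\omega_j\leq1+\|g^{-1/2}\,\Xi\,g^{-1/2}\|$ in the operator norm. Whenever this norm is below one, at least $h^{1,1}_-$ negative modes remain. They satisfy the Breitenlohner-Freedman bound $m^2\geq-\frac94m_{3/2}^2$, as supersymmetry requires.

\subsection{The $C_2$-axion potential in LVS}

In this subsection we expand at large volume. We take $\cV\to\infty$ with the small cycles fixed, with $W_{T_\alpha}=\cO(\cV^{-1})$ supported on them, and with $U^i$ and $S$ at the flux minimum. Then $Z_-$ and $Z_a$ are $\cO(\cV^{-1})$, and \eqref{eq:master} with \eqref{eq:schur} reduces to
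\begin{align}
\ee^{-\cK}V&=\frac{\av p}{2\cV}|W_0|^2+2\cP_{\alpha\beta}t^\beta\Im\big(W_0\ov W_{\ov T_\alpha}\big)-4\cV\,\cP_{\alpha\beta}W_{T_\alpha}\ov W_{\ov T_\beta}\nonumber\\
&\quad-4\cV\,\cP^{ab}\,\ov{\Big(Z_a-\frac{\nu_aW_0}{2\cV}\Big)}\Big(Z_b-\frac{\nu_bW_0}{2\cV}\Big)+\cO(\cV^{-2})\,.\label{eq:LVS}
\end{align}

Now consider one diagonal small divisor, whose index we drop. It has self-intersection $k$, volume $\tau=\frac12kt^2$ with $t<0$, and superpotential $A\,\ee^{-iaT}$. We assume that the curves of finite size have no other even charge, and we work at $b=0$ to first order in the instantons. The second line of \eqref{eq:LVS} is then of second order. After minimising over the $C_4$-axion,
\begin{equation}\label{eq:LVS2}
\ee^{-\cK}V=\frac{|W_0|^2}{2\cV}\Big[\av p-\beta\,t\,\cP''-\tfrac12\beta^2\cP''\Big]\kom\beta=4a\cV\,\frac{|A|}{|W_0|}\,\ee^{-a\sigma}\,,
\end{equation}
where primes denote $t$-derivatives. At zeroth order $\cP''=kt$ and $\sigma=\tau$, and stationarity in $t$ at fixed $\cV$ gives
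\begin{equation}
\beta=-(1-\epsilon)\,t\kom\epsilon=\frac3{4a\tau-1}\,.
\end{equation}

The first order change in the energy is the perturbation evaluated at this point. From \eqref{eq:P}, the D1 terms shift $\sigma$ by $2\av z/t$ and $\cP''$ by $-2\av{z^2}/t^2$. Using $4a\tau\epsilon=3+\epsilon$, the bracket in \eqref{eq:LVS2} changes by
\begin{equation}
\av p-(3+\epsilon)(1-\epsilon)\av z-(1-\epsilon^2)\av{z^2}\,.
\end{equation}
The potential for the $C_2$-axions is therefore
\begin{equation}\label{eq:Vc}
V(c^a)\simeq\ee^{\cK}\,\frac{|W_0|^2}{2\cV}\,\av{3+\epsilon(2+\epsilon)\,z+\epsilon^2z^2}_{\rm D1}\,.
\end{equation}
The terms $3z+z^2$ dominate the flux potential \eqref{eq:Vflux1} when the instanton action $z$ is large. In \eqref{eq:Vc} they cancel, up to terms controlled by $\epsilon z$, against the corrections to $\sigma$ and $\cP''$. The flux potential alone thus overestimates the amplitude in LVS.

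\section{Shrinking curves and flop transitions}\label{sec:flop}

Explicit vacua often contain very small curves \cite{DKMMR,MMNS}, so we finally study \eqref{eq:master} near a wall of the K\"ahler cone. We suppose that only isolated $(-1,-1)$-curves shrink there and that the sum over the other classes converges near the wall. The resummation below is of the type used for the $\cN=2$ metric in \cite{OV,SV}, see also \cite{HV}.

A class $q$ contributes $-N_q\Psi/(2(2\pi)^3)$ to $\cP$, where
\begin{equation}
\Psi(y,w)=\sum_{(m,n)\neq0}\ell^{-3}\,\ee^{-2\pi\ell y+i\theta}\kom y=q\cdot t\kom w=q\cdot G\,.
\end{equation}
The lattice of the $\lambda$ has unit area, and $\theta=2\pi\Im(\bar\lambda w)/\sqrt s$. The two-dimensional Fourier transform of $\ee^{-2\pi\ell y}$ is the Poisson kernel, so for $y>0$
\begin{equation}\label{eq:Psi3}
\p_y^3\Psi=(2\pi)^3-(2\pi)^2\sum_{j\in\bZ+S\bZ}\frac y{\big(y^2+|w+j|^2/s\big)^{3/2}}\,.
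\end{equation}

\subsection*{Flops: $w\notin\bZ+S\bZ$}

The sum in \eqref{eq:Psi3} converges absolutely and is real analytic and odd in $y$. Hence $\Psi$ continues analytically through $y=0$, and
\begin{equation}\label{eq:odd}
\Psi(y,w)-\Psi(-y,w)=\tfrac13(2\pi)^3y^3+2y\,\p_y\Psi(0,w)\,.
\end{equation}
Kronecker's second limit formula \cite{Siegel} states that $\sum\ell^{-2}\ee^{i\theta}$ is the Fourier series of
\begin{equation}
E(w)=2\pi^2s\,(q\cdot b)^2-2\pi\ln\left|\frac{\vartheta_1(w,S)}{\eta(S)}\right|\,.
\end{equation}
Now $-\p_y\Psi/2\pi$ is the convolution of $E$ with the Poisson kernel, and $E$ is continuous at $w$. Therefore $\p_y\Psi(0,w)=-2\pi E(w)$.

The flopped threefold $X_3'$ has intersection numbers $k_{\ha\hb\hc}-\sum N_q\,q_\ha q_\hb q_\hc$, summed over the shrinking classes. These classes are replaced by $-q$, and all other invariants are unchanged. In \eqref{eq:odd}, the cubic term and the first term of $E$ produce exactly the resulting changes in $\cV$ and $\hat k_0$. What remains is
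\begin{equation}
\cP_{X_3}=\cP_{X_3'}-\frac1{2\pi}\sum_qN_q\,(q\cdot t)\ln\left|\frac{\vartheta_1(q\cdot G,S)}{\eta(S)}\right|\,.
\end{equation}
The last term is linear in $t$ and drops out of $\cY$. Up to a constant phase, we conclude that
\begin{equation}\label{eq:flop}
\boxed{\ \cY'=\cY\kom\ee^{-2\pi iT_\alpha}=\ee^{-2\pi iT'_\alpha}\prod_q\left(\frac{\vartheta_1(q\cdot G,S)}{\eta(S)}\right)^{N_qq_\alpha}.\ }
\end{equation}
The two phases are related by a holomorphic change of coordinates, and the coefficients in \eqref{eq:master} are analytic across the wall wherever $\bM$ is invertible. For an invariant curve with $w=S/2$, the ratio in \eqref{eq:flop} is
\begin{equation}
i\,\ee^{-i\pi S/3}\prod_{j\geq1}\big(1-\ee^{i\pi(2j-1)S}\big)^2\,.
\end{equation}
Only the exponential prefactor is visible at tree level.

A superpotential $A\,\ee^{-ia^\alpha T_\alpha}$ that continues through the wall must absorb the factor in \eqref{eq:flop} into its Pfaffian $A$. If $A$ is constant in one phase, it is therefore not constant in the other, unless $\sum_qN_q\,a^\alpha q_\alpha\ln(\vartheta_1/\eta)$ is. The same weight zero Jacobi form governs the flop of D4-D2-D0 generating series, as proved by Toda \cite{Toda}. We did not use that result, so it provides an independent check of the form of \eqref{eq:T}.

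\subsection*{Conifolds: $q_a=0$ and $w\in\bZ+S\bZ$}

One term of the sum in \eqref{eq:Psi3} now equals $1/y^2$. Up to terms analytic at $y=0$,
\begin{equation}
\cP=-\frac{N_q}{4\pi}\,y\ln y\kom\sigma_\alpha=-\frac{N_qq_\alpha}{4\pi}\ln y\kom\cP_{\alpha\beta}=-\frac{N_q\,q_\alpha q_\beta}{4\pi y}\,.
\end{equation}
The quantities $\cY$ and $\bM$ and the coefficients in \eqref{eq:Z} stay finite. For invertible $\bM$, the only singular coefficient in the master formula is the one in
\begin{equation}
V\supset\ee^{\cK}\,\frac{N_q\cY}{\pi y}\,|q_\alpha W_{T_\alpha}|^2\,.
\end{equation}
At tree level the wall lies at finite $T_\alpha$, and the inverse metric diverges only logarithmically. With D1-instantons the wall moves to infinite $\Im T_\alpha$, and the logarithm becomes a pole.

\section{Conclusions and outlook}\label{sec:concl}

We derived the $F$-term potential of O3/O7 orientifolds with all the corrections contained in the modular invariant function of \cite{RRSTV}, for arbitrary Hodge numbers, pre-potential and superpotential. This supplies the worldsheet, D1-instanton and pre-potential extensions proposed in \cite{CSS}. It also extends the tree level inverse metric of \cite{CMMMNS} to odd moduli and to finite string coupling. The consequences include the no-scale identity \eqref{eq:noscale}, the flux potential \eqref{eq:Vflux}, the spectrum \eqref{eq:masses} and the flop formula \eqref{eq:flop}, all of which are exact in this theory. The LVS potential \eqref{eq:Vc} holds at leading order in the volume and in the instantons.

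We have not computed how O-planes and branes modify these instanton sums, nor the loop corrections that they add. Once known, such effects can be included in $\cP$ through \eqref{eq:Mgen}, provided that they do not mix with the complex structure moduli. A natural next step is to evaluate \eqref{eq:master} in explicit vacua, where \eqref{eq:bessel} identifies the curves for which the tree level approximation fails.

\appendix
\section{Relations used in intermediate steps}\label{app}

\subsection*{Derivatives}

From $i\theta=\pi(\bar\lambda\,q\cdot G-\lambda\,q\cdot\ov G)/\sqrt s$ and the definition of $\lambda$, we have
\begin{gather}
\cD_0s=s\kom\cD_0\lambda=\tfrac12\lambda-\bar\lambda\kom\cD_0\bar\lambda=-\tfrac12\bar\lambda\kom\cD_0\theta=0\,,\nonumber\\
\cD_\ha(i\theta)=\pi q_\ha\bar\lambda\kom\ov\cD_\ha(i\theta)=-\pi q_\ha\lambda\kom\cD_\ha b^\hb=\frac{\delta_\ha^\hb}{2i\sqrt s}\,.
\end{gather}
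Relabelling $(m,n)\to-(m,n)$ gives $\ov{\av{f(\lambda)}}=\langle\,\ov{f(-\lambda)}\,\rangle$. On functions of $\ell$,
\begin{equation}
\cD_0=-\frac{\bar\lambda}{2\lambda}\,\ell\p_\ell\kom\Delta=\frac14\,\ell\p_\ell\,(\ell\p_\ell+2)\,.
\end{equation}
Eq.~\eqref{eq:munu} follows from $\ell\p_\ell[\ell^{-3}(1+z)\ee^{-z}]=-p\,\ell^{-3}\ee^{-z}$ and $t\cdot\p_t\av{1+z}=-\av{z^2}$.

The first identity in \eqref{eq:ids} follows from $\Delta(\ell^{-3}\ee^{-z})=\frac14p\,\ell^{-3}\ee^{-z}$ and $\Delta s=0$. For the second, we start from
\begin{equation}
\p_{G^\ha}\cP=\tfrac i2k_{\ha\hb\hc}t^\hb b^\hc-2\pi\av{q_\ha\bar\lambda/\sqrt s}\,.
\end{equation}
The operator $\ov\cD_0$ annihilates the first term. On the second we use
\begin{equation}
\ov\cD_0\big(s^{-1/2}\,\bar\lambda\,\ell^{-3}\ee^{-z}\big)=\tfrac12(1+z)\,s^{-1/2}\,\lambda\,\ell^{-3}\ee^{-z}\,,
\end{equation}
which gives $-2\sqrt s\,\ov\cD_0\p_{G^\ha}\cP=2\pi\av{(1+z)q_\ha\lambda}=\bar\nu_\ha$. Finally,
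\begin{equation}
4\cD_\ha\ov\cD_\hb\cP=-k_{\ha\hb\hc}t^\hc+8\pi^2\av{\ell^2q_\ha q_\hb}\kom4\cD_\ha\cD_\hb\cP=k_{\ha\hb\hc}t^\hc-8\pi^2\av{\bar\lambda^2q_\ha q_\hb}\,.
\end{equation}
The first of these is the third identity in \eqref{eq:ids}. The second equals $\cP_{ab}+\Xi_{ab}$ for odd indices, as used in Sect.~\ref{sec:WT}.

\subsection*{Poisson resummation}

We write
\begin{equation}
\frac{(1+z)\,\ee^{-z}}{\ell^3}=2\pi\int_0^\infty du\,\sqrt u\;\ee^{-\pi u\ell^2-\pi y^2/u}\kom\ell^2=m^2s+\frac{(n+mc_0)^2}s\,.
\end{equation}
Resumming over $n$ at fixed $m\neq0$ and integrating over $u$ gives the known expansion \cite{RSTV}
\begin{equation}
\av{1+z}_{\rm D1}=\frac{\sqrt s}{4\pi^2}\sum_{q>0}N_q\sum_{m\geq1}\sum_{k\in\bZ}\frac{R_k}m\,K_1(2\pi msR_k)\cos\big[2\pi m\,(q\cdot c+c_0\,q\cdot b+kc_0)\big]\,.
\end{equation}
Eq.~\eqref{eq:bessel} follows from $\av p=(3-t\cdot\p_t)\av{1+z}$ and $(xK_1(x))'=-xK_0(x)$.

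\end{document}
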